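\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\rH{{\mathrm H}}
\def\CH{\mathrm{CH}}
\def\Br{\mathrm{Br}}
\def\NS{\mathrm{NS}}
\def\ch{\mathrm{ch}}
\def\pt{\mathrm{pt}}

\title[Severi--Brauer schemes]{The essential $\CH_0$-dimension of Severi--Brauer schemes over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Severi--Brauer scheme over a complex projective surface, with nonzero but topologically trivial Brauer class $\alpha$. Under an explicit condition on the Hodge structure of the surface, we prove that the essential $\CH_0$-dimension of $P$ is $q+1$, where $q$ is the largest prime power dividing the order of $\alpha$. The proof uses no degeneration. It applies to the conic bundle attached to a cubic fourfold containing a plane.
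\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over $\bC$. Following Voisin \cite[Definition 1.2]{Vo}, the {\em essential $\CH_0$-dimension} of $X$ is the least dimension of a closed subset $W\subset X$ such that $\CH_0(W_L)\to\CH_0(X_L)$ is onto for every field $L\supset\bC$. It is a stable birational invariant, and it vanishes when $X$ has an integral decomposition of the diagonal.

For hypersurfaces, the specialization method now rules out such a decomposition for a very general member of any degree $\ge4$ and any positive dimension. This is due to Hotchkiss \cite{Ho26} in degree $\geq5$ and to B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ} in degree $4$. Both proofs degenerate to quadric bundles carrying an unramified class. Cubic threefolds were treated by Engel--de Gaay Fortman--Schreieder \cite{EGFS}. For a very general cubic of dimension $n\ge4$, the essential $\CH_0$-dimension is $0$ or $n$ by \cite[Theorem 1.3]{Vo}, and it is not known which.

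A natural test case is a cubic fourfold containing a plane. It determines a K3 surface $S$ with a Brauer class $\alpha$, and two varieties governed by this class: the cubic, which is birational to a quadric surface bundle, and a conic bundle over $S$. We do not settle the question for the cubic. What we prove is more modest: we compute the invariant for the conic bundle, and for Severi--Brauer schemes of any dimension over a surface.

For a smooth projective surface $S$ with transcendental lattice $T$, consider the condition
\begin{equation}\label{eqn:H}
\text{every Hodge endomorphism of $T_\bQ$ is self-adjoint.}\tag{H}
\end{equation}
It holds when these endomorphisms are scalars. By \cite{Za}, it also holds for every K3 surface without complex multiplication, and so for every K3 surface of odd Picard number. A class in $\Br(S)$ is {\em topologically trivial} if its image in $\rH^3(S,\bZ)$ is zero. This is automatic on a K3 surface.

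\begin{theo}\label{thm:main}
Let $S$ be a smooth complex projective surface satisfying \eqref{eqn:H}. Let $P\to S$ be a Severi--Brauer scheme whose class $\alpha$ is nonzero and topologically trivial, and let $q$ be the largest prime power dividing the order of $\alpha$. Then the essential $\CH_0$-dimension of $P$ is $q+1$.
\end{theo}

Note that $\CH_0(P)=\CH_0(S)$ and that $P$ has no holomorphic forms of degree $>2$. Still, a single K3 surface yields varieties of arbitrarily large dimension, with torsion-free cohomology, whose zero-cycles are not universally supported on any divisor. The obstruction is visible in cohomology.

\begin{coro}\label{coro:kunneth}
In Theorem~\ref{thm:main}, assume that $\rH^*(S,\bZ)$ is torsion-free, that $\alpha$ has prime power order $q=p^k$, and that the fibers of $P$ have dimension $q-1$. Let $\pi_2$ be the K\"unneth projector onto $\rH^2(P,\bZ)$. Then no multiple of $\pi_2$ prime to $p$ is algebraic. In particular, the integral Hodge conjecture fails on $P\times P$.
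\end{coro}

The application to cubic fourfolds is Corollary~\ref{coro:cubic}.

The closest earlier result is Karpenko's theorem that the Severi--Brauer variety of a division algebra has indecomposable motive \cite{Ka}. It concerns correspondences over $\bC(S)$, whereas ours need not respect the map to $S$. The use of topological $K$-theory to constrain algebraic classes goes back to Atiyah and Hirzebruch \cite{AH}; see also \cite{Be}. The twisted lattices of Section~\ref{sect:K} are those of Huybrechts and Stellari \cite{HS}. Hotchkiss \cite{Ho22} used their analogues in higher dimension to study the integral Hodge conjecture on Severi--Brauer varieties.

\subsection*{Overview of the proof}

The main case is that of Corollary~\ref{coro:kunneth}. The cohomology of $P$ then contains $q$ copies of $T_\bQ$, in degrees $2,4,\ldots,2q$. If the zero-cycles were universally supported on a divisor, some algebraic correspondence would act as $1$ on the first copy and as $0$ on the last.

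In Section~\ref{sect:K} we let the correspondence act on topological $K$-theory. This group is a sum of $q$ lattices twisted by the powers of $\alpha$, and exactly one of them is untwisted. We compare the action on each of the two copies with the action on the untwisted summand, and find that the two scalars agree modulo $p$. In Section~\ref{sect:proof} we deduce the results above.

\section{Generalities}\label{sect:gen}

For a smooth projective variety $X$, let $\delta_X\in\CH_0(X_{\bC(X)})$ be the class of the generic point. We say that $e\delta_X$ is {\em supported in dimension $\le d$} if it comes from $\CH_0(W_{\bC(X)})$ for a closed subset $W\subset X$ of dimension $\le d$. By localization, this amounts to a relation
\begin{equation}\label{eqn:dec}
e\Delta_X=Z_1+Z_2\quad\text{in }\CH_{\dim X}(X\times X),
\end{equation}
with $Z_1$ supported on $D\times X$ for a divisor $D$, and $Z_2$ supported on $X\times W$. Any zero-cycle on $X_L$ can be moved off $D_L$. Hence \eqref{eqn:dec} implies that $e\,\CH_0(X_L)$ comes from $W_L$ for every field $L\supset\bC$. The essential $\CH_0$-dimension is thus the least $d$ such that $\delta_X$ is supported in dimension $\le d$.

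\begin{lemm}\label{lemm:push}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of smooth projective varieties. Assume that the generic fiber of $f$, on its domain of definition, has a zero-cycle of degree $c$. If $e\delta_X$ is supported in dimension $\le d$, then so is $ce\,\delta_Y$.
\end{lemm}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $f$. The given zero-cycle defines $z\in\CH_0(X_{\bC(Y)})$ with $\Gamma_*z=c\,\delta_Y$, and $ez$ comes from $W$. By the moving lemma, $\Gamma$ is rationally equivalent to a cycle $\Gamma'$ meeting each component of $W\times Y$ properly. Then $\Gamma'_*(ez)$ is supported on the image in $Y$ of $|\Gamma'|\cap(W\times Y)$, which has dimension $\le d$.
\end{proof}

Now let $S$ be a smooth projective surface. Write $H$ for the unimodular lattice $\rH^2(S,\bZ)/\text{torsion}$, and $T\subset H$ for the orthogonal complement of $\NS(S)$. Orthogonal projection to $T_\bQ$ identifies $\rH^2(S,\bZ)/\NS(S)$ with the dual lattice $T^\vee$. The Hodge structure $T_\bQ$ is semisimple and has no nonzero Hodge classes. A Hodge endomorphism of $T_\bQ$ is therefore determined by its action on $\rH^{2,0}(S)$.

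Let $\Lambda_S\subset\rH^{\mathrm{ev}}(S,\bQ)$ be the image of $K^0_{\mathrm{top}}(S)$ under the Chern character. The formula $\ch_2=c_1^2/2-c_2$, together with the classes of topological line bundles and of a point, gives
\[
\Lambda_S=\{r+x+s\,\pt\ :\ r\in\bZ,\ x\in H,\ s\in x^2/2+\bZ\}.
\]
For $t\in T$, Wu's formula gives $t^2\equiv K_S\cdot t=0 \pmod 2$. So for $t\in T_\bQ$ and $s\in\bQ$,
\begin{equation}\label{eqn:LS}
t+s\,\pt\in\Lambda_S\quad\Longleftrightarrow\quad t\in T\text{ and }s\in\bZ .
\end{equation}

\section{A congruence for algebraic correspondences}\label{sect:K}

In this section $q=p^k>1$ is a prime power, and $P\to S$ is a Severi--Brauer scheme with fibers of dimension $q-1$. We assume that its class $\alpha$ is topologically trivial and has order exactly $q$. Put $n=\dim P=q+1$. We omit pullbacks from $S$ in the notation.

\subsection{Cohomology}

The rational algebraic class $\eta=c_1(T_{P/S})/q$ restricts to the hyperplane class on each fiber. By the Leray--Hirsch theorem,
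\[
\rH^{\mathrm{ev}}(P,\bQ)=N_P\oplus T_P,\qquad T_P=\bigoplus_{j=0}^{q-1}T_\bQ\,\eta^j,
\]
where $N_P$ is the span of the Hodge classes. Every morphism of Hodge structures, up to Tate twist, preserves both summands. This applies in particular to multiplication by $\eta$. As $\rH^{2n}(P,\bQ)\subset N_P$, we get $T_\bQ\,\eta^q=0$, so that
\[
T_P=T_\bQ\otimes\bQ[\eta]/(\eta^q).
\]
Note that $\rH^{2,0}(P)=\rH^{2,0}(S)$ and $\rH^{n,n-2}(P)=\rH^{2,0}(S)\,\eta^{q-1}$.

The classes $e^{i\eta}$, $0\le i<q$, restrict to a basis of the cohomology of a fiber. They therefore form a basis of $\rH^{\mathrm{ev}}(P,\bQ)$ over $\rH^{\mathrm{ev}}(S,\bQ)$, and $T_P=\bigoplus_iT_\bQ\,e^{i\eta}$.

\subsection{Topological $K$-theory}

Since $\alpha$ is topologically trivial, $P$ is topologically the bundle of lines in a complex vector bundle $E$ of rank $q$. Put $B=-c_1(E)$. Up to sign, the reduction of $B$ in $\rH^2(S,\mu_q)$ is the class of the $\mathrm{PGL}_q$-torsor defining $P$, and this class maps to $\alpha$.

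Let $b\in T^\vee$ be the projection of $B$. If $b\in pT^\vee$, then $B\in\NS(S)+p\,\rH^2(S,\bZ)$, and the Kummer sequence gives $(q/p)\alpha=0$. Hence
\begin{equation}\label{eqn:b}
b\notin pT^\vee .
\end{equation}

Let $M$ be the dual of the tautological topological line bundle on $P$. The Euler sequence gives $c_1(M)=\eta+B/q$. By the projective bundle theorem, $1,M,\ldots,M^{q-1}$ is a basis of $K^0_{\mathrm{top}}(P)$ over $K^0_{\mathrm{top}}(S)$. Thus
\begin{equation}\label{eqn:Lambda}
\Lambda:=\ch\,K^0_{\mathrm{top}}(P)=\bigoplus_{i=0}^{q-1}e^{iB/q}\Lambda_S\cdot e^{i\eta}.
\end{equation}

\begin{lemm}\label{lemm:lattice}
Let $\mathrm{pr}\colon\rH^{\mathrm{ev}}(P,\bQ)\to T_P$ be the projection with kernel $N_P$.
\begin{enumerate}
\item We have $T\subset\Lambda$. If $\sum_it_ie^{i\eta}\in\Lambda$ with all $t_i\in T_\bQ$, then $t_i\in T$ for all $i$, and $p$ divides $b\cdot t_i$ for $0<i<q$.
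\item We have $(j/q)\,b\,e^{j\eta}\in\mathrm{pr}(\Lambda)$ for $0\le j<q$. If $\sum_it_ie^{i\eta}\in\mathrm{pr}(\Lambda)$, then $t_0\in T^\vee$.
\end{enumerate}
\end{lemm}

\begin{proof}
The inclusion $T\subset\Lambda$ follows from \eqref{eqn:LS}. If $\sum_it_ie^{i\eta}\in\Lambda$, then by \eqref{eqn:Lambda}
\[
e^{-iB/q}\,t_i=t_i-\frac iq\,(b\cdot t_i)\,\pt\in\Lambda_S .
\]
By \eqref{eqn:LS}, $t_i\in T$ and $q$ divides $i\,(b\cdot t_i)$. This proves (1).

For (2), we have $\mathrm{pr}(\ch M^j)=(j/q)\,b\,e^{j\eta}$, and the projection of $\Lambda_S$ to $T_\bQ$ is $T^\vee$.
\end{proof}

\subsection{The congruence}

\begin{prop}\label{prop:cong}
Assume \eqref{eqn:H}. Let $\Gamma\in\CH^n(P\times P)$ act on $\rH^{2,0}(P)$ as an integer $a$, and on $\rH^{n,n-2}(P)$ as an integer $a'$. Then $a\equiv a'\pmod p$.
\end{prop}

\begin{proof}
Write $\Gamma=\sum m_r\Gamma_r$ with $\Gamma_r$ integral, and put $\kappa=\sum m_r[\mathcal O_{\Gamma_r}]$. Let $\rho_1,\rho_2$ be the two projections of $P\times P$. The map $x\mapsto\rho_{2!}(\rho_1^*x\cdot\kappa)$ is an endomorphism of $K^0_{\mathrm{top}}(P)$. By the topological Riemann--Roch theorem, the operator
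\[
\Phi(x)=\rho_{2*}\bigl(\rho_1^*(x\cdot\mathrm{td}\,P)\cdot\ch\,\kappa\bigr)
\]
on $\rH^{\mathrm{ev}}(P,\bQ)$ satisfies $\Phi(\Lambda)\subset\Lambda$.

The class $\ch\,\kappa$ is the sum of $[\Gamma]$ and of rational algebraic classes of higher codimension. Hence $\Phi$ is the sum of $\Gamma_*$ and of morphisms of Hodge structures which raise the degree. It follows that $\Phi$ commutes with $\mathrm{pr}$, and that for $t\in T_\bQ$
\begin{equation}\label{eqn:ends}
\Phi(t)\equiv at\pmod{\eta T_P},\qquad\Phi(t\eta^{q-1})=a'\,t\eta^{q-1}.
\end{equation}
Define Hodge endomorphisms $\varphi_{ij}$ of $T_\bQ$ by
\[
\Phi(te^{j\eta})=\sum_{i=0}^{q-1}\varphi_{ij}(t)\,e^{i\eta},
\]
and put $\varphi=\varphi_{00}$. We compute $\varphi(b)$ modulo $p$ in two ways.

First let $t\in T$, so that $\Phi(t)\in\Lambda\cap T_P$. By Lemma~\ref{lemm:lattice}(1), each $\varphi_{i0}(t)$ lies in $T$, and $p$ divides $b\cdot\varphi_{i0}(t)$ for $i\ne0$. The first formula in \eqref{eqn:ends} reads $at=\sum_i\varphi_{i0}(t)$. Therefore
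\[
b\cdot\varphi(t)\equiv a\,(b\cdot t)\pmod p\qquad\text{for all }t\in T.
\]
By \eqref{eqn:H}, the left side equals $\varphi(b)\cdot t$. This gives
\begin{equation}\label{eqn:first}
\varphi(b)-ab\in pT^\vee .
\end{equation}

Next, in $\bQ[\eta]/(\eta^q)$ we have
\[
\eta^{q-1}=(e^\eta-1)^{q-1}=\sum_{j=0}^{q-1}c_je^{j\eta},\qquad c_j\in\bZ,\quad c_0=\pm1 .
\]
Apply the second formula in \eqref{eqn:ends} to $t=b$, and take the coefficient of $e^{0\cdot\eta}$:
\[
a'c_0\,b=c_0\,\varphi(b)+\sum_{j=1}^{q-1}c_j\,\varphi_{0j}(b).
\]
Since $\Phi$ preserves $\mathrm{pr}(\Lambda)$, Lemma~\ref{lemm:lattice}(2) gives $(j/q)\,\varphi_{0j}(b)\in T^\vee$. For $0<j<q$ this implies $\varphi_{0j}(b)\in pT^\vee\otimes\bZ_{(p)}$. Hence
\begin{equation}\label{eqn:second}
\varphi(b)-a'b\in pT^\vee\otimes\bZ_{(p)}.
\end{equation}
By \eqref{eqn:first} and \eqref{eqn:second}, the element $(a-a')b$ vanishes in $T^\vee/p$. We conclude by \eqref{eqn:b}.
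\end{proof}

\begin{rema}
Condition \eqref{eqn:H} enters only in the derivation of \eqref{eqn:first}. We do not know whether it can be dropped.
\end{rema}

\begin{coro}\label{coro:primary}
Assume \eqref{eqn:H}. If $e\delta_P$ is supported in dimension $\le q$, then $p$ divides $e$.
\end{coro}

\begin{proof}
Take a relation \eqref{eqn:dec} with $\dim W\le n-1$. On rational cohomology, $Z_{1*}$ factors through the restriction to a resolution of $D$. This has dimension $n-1$, so $Z_{1*}$ kills $\rH^{n,n-2}(P)$. The map $Z_{2*}$ factors through the Gysin map from a resolution of $W$, so it kills $\rH^{2,0}(P)$. Now apply Proposition~\ref{prop:cong} to $Z_1$, with $a=e$ and $a'=0$.
\end{proof}

\section{The essential $\CH_0$-dimension}\label{sect:proof}

We use de Jong's theorem \cite{dJ}: the index of a Brauer class over $\bC(S)$ equals its order. A maximal order in an unramified division algebra on a smooth surface is Azumaya. Consequently every class of order $m$ in $\Br(S)$ is the class of a Severi--Brauer scheme with fibers of dimension $m-1$.

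\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\prod_pq_p$ be the factorization of the order of $\alpha$ into prime powers, and let $\alpha=\sum_p\alpha_p$ be the primary decomposition. Each $\alpha_p$ is a multiple of $\alpha$, hence is topologically trivial. Put $F=\bC(S)$.

We begin with the upper bound. Fix $p\mid m$. The class $\alpha-\alpha_p$ has a splitting field $F'/F$ of degree $m/q_p$. Over $F'$, the generic fiber of $P$ is the Severi--Brauer variety of a matrix algebra over an algebra $A$ of degree $q_p$. By linear projection, it is birational to the product of the Severi--Brauer variety of $A$ with a projective space. We obtain a dominant generically finite map
\[
Y\times\bP^r\dashrightarrow P
\]
of degree $m/q_p$, with $Y$ smooth projective of dimension $q_p+1$. The zero-cycles on the source are universally supported on $Y\times\{\pt\}$. By Lemma~\ref{lemm:push}, $(m/q_p)\,\delta_P$ is supported in dimension $\le q_p+1$. The integers $m/q_p$ have greatest common divisor $1$, so $\delta_P$ is supported in dimension $\le q+1$.

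For the lower bound, choose $p$ with $q_p=q$. Let $P'\to S$ be a Severi--Brauer scheme of class $\alpha_p$ with fibers of dimension $q-1$. Suppose that $\delta_P$ is supported in dimension $\le q$. Since $\alpha_p$ splits over $\bC(P)$, the variety $V=P\times_SP'$ is birational to $P\times\bP^{q-1}$. By Lemma~\ref{lemm:push}, $\delta_V$ is supported in dimension $\le q$. The generic fiber of $V\to P'$ is a Severi--Brauer variety of class $\alpha-\alpha_p$, so it has a zero-cycle of degree $m/q$. By Lemma~\ref{lemm:push} again, $(m/q)\,\delta_{P'}$ is supported in dimension $\le q$. As $m/q$ is prime to $p$, this contradicts Corollary~\ref{coro:primary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:kunneth}]
Since $P$ is topologically the projectivization of a vector bundle, its cohomology is torsion-free. So $\pi_2$ is an integral Hodge class. If $e\pi_2$ is algebraic, Proposition~\ref{prop:cong} applies with $a=e$ and $a'=0$.
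\end{proof}

\subsection*{Cubic fourfolds containing a plane}

Let $X\subset\bP^5$ be a smooth cubic containing a plane. Projection from the plane gives a quadric surface bundle over $\bP^2$, and we assume that its discriminant sextic is smooth. The lines in the fibers form a smooth conic bundle $P$ over a K3 surface $S$ of degree $2$. Its class $\alpha$ vanishes exactly when the quadric bundle has a rational section, and then $X$ is rational. For a very general such $X$, the surface $S$ has Picard number $1$ and $\alpha\ne0$. See \cite{Ha,Ku} for these facts.

\begin{coro}\label{coro:cubic}
Assume that $S$ does not have complex multiplication; for instance, that its Picard number is odd. Then the following are equivalent.
\begin{enumerate}
\item The quadric bundle has a rational section.
\item The zero-cycles of the threefold $P$ are universally supported on a surface.
\item The integral class $\pi_2$ on $P\times P$ is algebraic.
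\end{enumerate}
\end{coro}

\begin{proof}
If $\alpha\ne0$, then (2) and (3) fail by Theorem~\ref{thm:main} and Corollary~\ref{coro:kunneth}. If $\alpha=0$, then $P$ is the projectivization of an algebraic vector bundle, and the closure of a rational section gives (2). The integral K\"unneth projectors of a K3 surface are algebraic, so the projective bundle formula gives (3).
\end{proof}

\begin{rema}
The same statement is false with the cubic in place of $P$: there are rational cubics containing a plane with $\alpha\ne0$ \cite{ABBV}. Our argument compares two copies of $T_\bQ$ in different degrees, and the cohomology of $X$ contains only one. The existence of a decomposition of the diagonal for very general cubics of dimension $\ge4$ remains open.
\end{rema}

\end{document}
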